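\documentclass[conference]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem,braket}

\newtheorem{thm}{Theorem}
\newtheorem{innercustomthm}{Rule}
\newenvironment{rul}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\Ab}{\mathbf{Ab}_{2,\mathrm{free}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bcup}{{\cup}}
\newcommand{\bcap}{{\cap}}

\begin{document}

\title{Completeness of the ZW Calculus \\ by Truth Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ZW calculus is a graphical language built on the GHZ and W states.
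Hadzihasanovic proved that it is complete for qubits with integer
coefficients, by normalising each generator and showing that normal forms can
be plugged into each other.

In this paper, we give a shorter proof, for the same rules, in which normal
forms are never composed. We read white vertices as variables and black
vertices as equations between them. The calculus can list all assignments of
the variables in one table; each vertex then changes the weights of the rows,
and cancelling rows gives the normal form. The argument covers both versions of
the calculus. It also shows that the two rules for sliding vertices through a
crossing are redundant.
\end{abstract}

\section{Introduction}

A string diagram describes a linear map by the way its parts are connected. Very
different diagrams can describe the same map, and a set of rewrite rules is
called \emph{complete} if it can turn any two such diagrams into each other.

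The ZW calculus grew out of Coecke and Kissinger's study of the GHZ and W states
\cite{ck}. Hadzihasanovic \cite{h} gave its rules, and proved them complete for
$\Ab$, the category of $2^n \times 2^m$ integer matrices. The completeness of the
ZX calculus for Clifford+T quantum mechanics was derived from this theorem
\cite{jpv}, and its completeness for all qubit maps \cite{nw} from a version with
complex coefficients \cite{thesis}.

The proof in \cite{h} goes by induction on the diagram. Rule schemata of
arbitrary arity are derived first. They yield lemmata on delooping, negation,
trace and absorption, and then a theorem on plugging two normal forms together.
Finally, the generators are normalised one by one. Later ZW calculi
\cite{thesis,hnw} and their qudit relatives \cite{poor,dvv} have other axioms, but
keep the plan of treating generators, tensor products and partial traces in turn.

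Outside the calculus, there is a more direct way to compute the matrix of a
diagram. One lists the assignments of bits to its wires, weighs each by the
product of the values of the vertices, and adds up. This suggests a question:
\begin{itemize}
\item \emph{can the same computation be carried out inside the calculus, which
has no sums of diagrams and no reasoning by cases?}
\end{itemize}

In this paper, we show that it can, and that this is a proof of completeness.
There are three steps, each a short lemma:
\begin{itemize}
\item the empty product of constraints equals the table of all assignments;
\item multiplying a table by a vertex multiplies the weight of each row by the
value of that vertex;
\item internal columns can be erased, and opposite rows cancelled.
\end{itemize}
All derived rules are proved here from the axioms. The only outside result that
we use is the spider theorem for Frobenius algebras.

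Several ingredients are borrowed. Our tables are the loop-free normal forms of
\cite{h}, and the facts on white vertices in Lemmas \ref{lem:frob} and
\ref{lem:white}, as well as the braided form of rule $6a$, are also found there.
Multiplying entrywise and then contracting is how Backens and Kissinger combine
normal forms in the ZH calculus \cite{zh}. Variables are a standard notation in
categories with Frobenius structure \cite{kis,bss}, and partial terms are treated
diagrammatically in \cite{dlns}. We remove crossings with Schauenburg's formula
for the braiding of a Hopf algebra \cite{sch}; that the crossing can be built
from black vertices and signs is known from matchgate theory \cite{cg,cmpv}.
Crossing-free bialgebra laws, similar to our Proposition \ref{prop:refine}, are
taken as axioms in \cite{poor,dvv}. Our contribution is the normalisation by a
single table, and the resulting redundancy of Rule 7, which we have not seen
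noted before.

\subsubsection*{Background}
We assume familiarity with string diagrams for compact closed categories.
Diagrams are written in linear notation, so that each step can be checked as an
equation. Composition is juxtaposition, from right to left.

\section{The language}

We follow \cite{h}. Let $\mathbf{SD}[T/R]$ be the PROP with a symmetric
self-duality $\bcup: 0 \to 2$, $\bcap: 2 \to 0$, further generators $T$, and
relations $R$. We write $\sigma$ for its symmetric braiding, and $f\tp$ for the
transpose of $f$, obtained by bending all its wires. The target $\Ab$ is the PROP
of homomorphisms between tensor powers of $\mathbb{Z}\oplus\mathbb{Z}$, with basis
$\ket{0}, \ket{1}$.

The \emph{condensed} set of generators $T_c$ has a black and a white vertex of
each arity, and a \emph{crossing} $\chi: 2 \to 2$. The interpretation $F$ is the
monoidal functor given by
\begin{align*}
\bcup &\mapsto \ket{00} + \ket{11}, \qquad \bcap \mapsto \bra{00} + \bra{11},\\
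\text{black vertex} &\mapsto \ket{10\ldots0} + \ldots + \ket{0\ldots01},\\
\text{white vertex} &\mapsto \ket{0\ldots0} - \ket{1\ldots1},\\
\chi &\mapsto \textstyle\sum_{a,b} (-1)^{ab} \ket{ba}\!\bra{ab}.
\end{align*}
As in \cite{h}, diagrams are undirected. In particular, the crossing is a pair of
intersecting wires, and is unchanged by a quarter turn. We assume no
Reidemeister moves for it.

The \emph{expanded} set $T \subseteq T_c$ consists of the crossing, the binary and
ternary black vertices $\nu: 1 \to 1$ and $w: 2 \to 1$, and the binary and ternary
white vertices $\zeta: 1 \to 1$ and $z: 2 \to 1$. We abbreviate
\begin{align*}
m &:= \nu w, & u &:= m\bcup, & \Delta &:= m\tp, \\
\mu &:= \zeta z, & \eta &:= \mu\bcup, & \delta &:= \mu\tp, &
\varepsilon &:= \eta\tp.
\end{align*}
Under $F$, the map $\nu$ negates a bit, $\delta$ copies it, and $\varepsilon$
discards it. The state $u$ is $\ket{0}$, and $m$ adds two bits, sending $\ket{11}$
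to zero.

\section{The rules}

These are the rules of \cite{h}, with their original numbering.

\begin{rul}{0}
A black or white vertex is invariant under permutations of its legs.
\end{rul}

\begin{rul}{1}
$(m,u)$ and $(\mu,\eta)$ are monoids, commutative by Rule 0.
\end{rul}

\begin{rul}{2}
$(a)$ $\nu\nu = \id$, \quad $(b)$ $\zeta\zeta = \id$.
\end{rul}

\begin{rul}{3}
$(a)$ $\nu\mu = \mu(\nu\otimes\nu)$, \quad $(b)$ $\zeta m = m(\zeta\otimes\zeta)$.
\end{rul}

\begin{rul}{4}
$(\mu\otimes\id)(\id\otimes\delta) = \delta\mu =
(\id\otimes\mu)(\delta\otimes\id)$.
\end{rul}

\begin{rul}{5}
The Hopf algebra laws for $m$ and $\Delta$:
\begin{align*}
&(a)\ \ \Delta m = (m\otimes m)(\id\otimes\chi\otimes\id)(\Delta\otimes\Delta),\\
&(b)\ \ \Delta u = u\otimes u, \qquad (c)\ \ u\tp u = \id_0,\\
&(d)\ \ m(\zeta\otimes\id)\Delta = uu\tp.
\end{align*}
\end{rul}

\begin{rul}{6}
The corresponding laws for $m$ and $\delta$:
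\begin{align*}
&(a)\ \ \delta m = (m\otimes m)(\id\otimes\chi\otimes\id)(\delta\otimes\delta),\\
&(b)\ \ \delta u = u\otimes u, \qquad (c)\ \ m\delta = uu\tp.
\end{align*}
\end{rul}

\begin{rul}{7}
$(a)$ $m$ slides through a crossing. $(b)$ So does $\nu$, leaving a $\zeta$ on the
other wire.
\end{rul}

\begin{rul}{X}
A crossing between two white vertices that are attached to the same black vertex
can be replaced with a braiding:
\[
(\id\otimes\chi\otimes\id)(\delta\otimes\delta)\Delta =
(\id\otimes\sigma\otimes\id)(\delta\otimes\delta)\Delta.
\]
\end{rul}

\begin{dfn}
The \emph{expanded calculus} $\mathrm{ZW}$ consists of Rules 0--7 and X, on the
generators $T$. The \emph{condensed calculus} $\mathrm{ZW}_c$, on the generators
$T_c$, consists of Rules 0, 2, 7, X and the following schemata:
\begin{enumerate}
\item \emph{spider}: two vertices of one colour merge, if they are joined through
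a binary vertex of that colour;
\item \emph{trace}: a wire from a vertex to itself can be removed;
\item \emph{phase}: $\zeta$ can be moved between legs of a white vertex;
\item the versions of Rules 3, 5 and 6 with any number of wires, where $6a$ has
braidings instead of crossings.
\end{enumerate}
\end{dfn}

We need very little of $\mathrm{ZW}_c$. By the spider and trace rules, every
vertex equals a diagram over $T$. Rules 3, 5 and 6, with $\sigma$ for $\chi$ in
$6a$, are instances of the last item. Rules 1 and 4 follow by merging the
vertices on each side of the equation; for Rule 4, first use $2b$ and the phase
rule to put exactly one $\zeta$ on the internal wire.

We can therefore treat the two calculi together. From now on, $\C$ is either
$\mathbf{SD}[T/\mathrm{ZW}]$ or $\mathbf{SD}[T_c/\mathrm{ZW}_c]$, and equations are
equations in $\C$. Evaluation on basis vectors shows that the rules are sound, so
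$F$ induces a monoidal functor $F: \C \to \Ab$.

\subsection*{Derived rules}

We begin by solving rule $5a$ for the crossing, as in \cite{sch}.

\begin{lem}[Crossing]\label{lem:cross}
$\chi = (m\otimes m)(\zeta\otimes\Delta m\otimes\zeta)(\Delta\otimes\Delta)$.
\end{lem}
\begin{proof}
Expand $\Delta m$ by $5a$. By associativity and coassociativity, the right-hand
side becomes
\[
(m\otimes m)\big(m(\zeta\otimes\id)\Delta \otimes \chi \otimes
m(\id\otimes\zeta)\Delta\big)(\Delta\otimes\Delta).
\]
By $5d$ and commutativity, the maps on either side of $\chi$ are both $uu\tp$. The
unit and counit laws leave $\chi$.
\end{proof}

\begin{lem}\label{lem:frob}
$\varepsilon\mu = \bcap$ and $\mu\delta = \id$.
\end{lem}
\begin{proof}
Let $L := \mu(\mu\otimes\id)(\id\otimes\bcup)$. By Rule 1,
$L = \mu(\id\otimes\eta) = \id$. Since $\varepsilon = \bcap\delta$, Rule 4 gives
$\varepsilon\mu = \bcap(\mu\otimes\id)(\id\otimes\delta)$. Bending $\delta$ back into
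$\mu$ turns this into $\bcap(L\otimes\id) = \bcap$. Transposing, $\delta\eta = \bcup$,
so
\[
\mu\delta = \mu\delta\mu(\id\otimes\eta)
= \mu(\mu\otimes\id)(\id\otimes\delta\eta) = L. \qedhere
\]
\end{proof}

Thus $(\mu,\eta,\delta,\varepsilon)$ is a special commutative Frobenius algebra,
and it induces the given duality. The \emph{spider theorem} \cite{lack,cd} says
that two connected diagrams built from such an algebra and braidings are equal
whenever they have the same numbers of inputs and outputs. We call such a diagram
a \emph{junction}, and name junctions with variables.

Write $f(x_1,\ldots,x_k;y_1,\ldots,y_l)$ for $f: k \to l$ with its outputs bent into
inputs, and its legs labelled by variables, not necessarily distinct. A
\emph{formula}
\[
\sum_{y_1,\ldots,y_r} f_1(\ldots)\cdots f_n(\ldots)
\]
over a finite set $V$ of free variables denotes the following morphism
$|V| \to 0$. It has one junction for each free or bound variable, wired to all
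legs with that label; the junction of a free variable is also wired to the
corresponding input. We write $\top$ for the empty product, $[x=y]$ for
$\bcap(x,y)$, and $\varphi\{x/y\}$ for $\varphi$ with $x$ in place of $y$.

By the spider theorem, formulae obey the usual rules of index notation. Factors
commute, sums commute, and a factor without $y$ can be moved across $\sum_y$.
Composition is a sum over shared variables, and an equation can be applied inside
any larger formula. Moreover,
\[
[y=x]\,\varphi = [y=x]\,\varphi\{x/y\}, \quad\
\textstyle\sum_y [y=x] = [x=x] = \top.
\]

\begin{remark}
The sign $\sum_y$ only records that a junction has no open end. Under $F$ it
becomes a sum over $y \in \{0,1\}$, but in $\C$ we may not split it into cases.
\end{remark}

\begin{lem}\label{lem:white}
Let $s := \varepsilon\zeta$. Then $s(a)s(a) = \top$, and
\[
\zeta(a;c) = s(a)[a=c], \quad z(a,b;c) = s(a)[a=b][a=c].
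\]
\end{lem}
\begin{proof}
As $z = \zeta\mu$, we have $z(a,b;c) = [a=b]\,\zeta(a;c)$. By Rule 0, this equals
$[a=c]\,\zeta(a;b)$. Summing both over $b$ gives the formula for $\zeta$, and hence
that for $z$. The first claim is now $2b$, summed over its output.
\end{proof}

For the black vertices, we use \emph{terms}, built from variables with $0$, $\neg$
and $+$. Set $1 := \neg 0$, and
\begin{gather*}
[y=0] := u(y), \qquad [y=\neg a] := \nu(a;y),\\
[y=a+b] := m(a,b;y).
\end{gather*}
A term $e$ may label any leg: $f(\ldots,e,\ldots)$ abbreviates
$\sum_y [y=e]\,f(\ldots,y,\ldots)$, with a fresh $y$ for each occurrence. This also
defines $[y=e]$ for nested terms, and $[e=e']$. We put $\dn e := \sum_y [y=e]$, to be
read ``$e$ is defined''; under $F$, the term $1+1$ is undefined.

By Rules 0--2, terms can be rewritten anywhere with the commutative monoid laws
and $\neg\neg e = e$, and we have $[e = \neg e'] = [\neg e = e']$. Rule X becomes
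\begin{equation}\label{eq:X}
[y=a+b]\,\chi(a,b;b',a') = [y=a+b][a'=a][b'=b].
\end{equation}
Summing over $y$, the same holds with $\dn(a+b)$ as first factor.

\begin{lem}[Substitution]\label{lem:subst}
Let $e$ be a term without $y$, whose variables are not bound in $\varphi$. Then
$[y=e]\,\varphi = [y=e]\,\varphi\{e/y\}$. If $y$ occurs in $\varphi$, then also
\[
\varphi\{e/y\} = \textstyle\sum_y [y=e]\,\varphi = \dn e\;\varphi\{e/y\}.
\]
\end{lem}
\begin{proof}
We first show that terms can be copied:
\begin{equation}\label{eq:copy}
[y=e][y'=e] = [y=e][y'=y].
\end{equation}
By induction on $e$, it is enough to treat $0$, $\neg a$ and $a+b$. The first two
cases are $6b$ and the transpose of $3a$. The third is $6a$ with a braiding, which
is an axiom of $\mathrm{ZW}_c$. In $\mathrm{ZW}$, rule $6a$ equates $[y=a+b][y'=y]$ with
\[
\sum_{a',b'} [y=a+b']\,[y'=a'+b]\,\chi(a,b;b',a').
\]
The legs $a$ and $b'$ of the crossing are adjacent. So (\ref{eq:X}), after a
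quarter turn, replaces $\chi$ with $[a'=a][b'=b]$, as required.

Now $\varphi\{e/y\}$ is obtained from $\varphi$ by renaming the occurrences of $y$ to
fresh bound variables $y_j$, each with a factor $[y_j=e]$. In the presence of
$[y=e]$, equation (\ref{eq:copy}) turns these factors into $[y_j=y]$. This proves the
first claim. If $y$ occurs, it turns those with $j > 1$ into $[y_j=y_1]$, which gives
$\varphi\{e/y\} = \sum_y [y=e]\varphi$. The last equality is the first claim summed
over $y$.
\end{proof}

We will use three consequences freely. A formula \emph{absorbs} $\dn e$ for each of
its subterms $e$ in free variables. A factor $[e=e']$ lets us replace $e$ with $e'$ in
the other factors. An equation with $y$ on both sides stays valid when a term is
substituted for $y$.

\begin{prop}[Arithmetic]\label{prop:arith}
The following hold:
\begin{gather}
[0=0] = \dn 0 = \dn\neg a = \dn 1 = s(0) = \top, \label{eq:total}\\
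[a+b=0] = [a=0][b=0], \label{eq:pos}\\
[y=a+a] = [a=0][y=0], \label{eq:double}\\
s(a+b) = \dn(a+b)\,s(a)s(b), \label{eq:sign}\\
\textstyle\sum_{a,b} s(a)[y=a+b] = [y=0], \label{eq:cancel}\\
\nu(a;b) = [a+b=1], \quad w(a,b;c) = [a+b+c=1], \label{eq:black}\\
[a+b=1][a=1] = [a+b=1][b=0]. \label{eq:compl}
\end{gather}
\end{prop}
\begin{proof}
Equations (\ref{eq:pos}) and (\ref{eq:double}) are $5b$ and $6c$, and (\ref{eq:sign}) is
$3b$ summed over its output.

Rule $5c$ says that $\top = [0=0]$, which absorbs $\dn 0$. Similarly,
$\top = \dn a = \dn\neg\neg a$ absorbs $\dn\neg a$. Substituting $0$ for $a$ gives
$\dn 1 = \top$. By (\ref{eq:sign}) and Lemma \ref{lem:white},
$s(0) = s(0+0) = s(0)s(0) = \top$. This proves (\ref{eq:total}), and then
(\ref{eq:cancel}) is $5d$ summed over its input.

Since $w = \nu m$, we have $w(a,b;c) = [c=\neg(a+b)]$. Hence, by Rule 0,
\[
[a+b=1] = w(a,b;0) = w(a,0;b) = [b=\neg a].
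\]
This is the first half of (\ref{eq:black}); substituting $a+b$ for $a$ and $c$ for $b$
gives the second. Finally, both sides of (\ref{eq:compl}) equal
$[b=\neg a][\neg a=0]$.
\end{proof}

Given variables $(t_i)_{i\in I}$ and $J \subseteq I$, let $t_J$ be the term that adds
up the $t_i$ with $i \in J$, with $t_\emptyset := 0$. Our last derived rule says that
two decompositions of the same value have a common refinement.

\begin{prop}[Refinement]\label{prop:refine}
For finite, non-empty $I$,
\[
[t_I=c+d] = \dn t_I \sum_{p,q}\, [c=p_I][d=q_I] \prod_{i\in I}[t_i=p_i+q_i],
\]
where $p$ and $q$ are families of variables indexed by $I$.
\end{prop}
\begin{proof}
The case $|I| = 1$ is immediate. For $I = \{1,2\}$, rule $5a$ equates
$[t_1+t_2=c+d]$ with
\begin{multline*}
\sum_{p,q,p_2',q_1'} [t_1=p_1+q_1][t_2=p_2+q_2]\,\chi(q_1,p_2;p_2',q_1')\\[-1ex]
\cdot[c=p_1+p_2'][d=q_1'+q_2].
\end{multline*}
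Multiply both by $\dn(t_1+t_2)$, which the former absorbs. In the latter, the new
factor can be exchanged with $\dn(p_1+q_1+p_2+q_2)$, and so it absorbs
$\dn(q_1+p_2)$. By (\ref{eq:X}), we may replace $\chi$ with $[q_1'=q_1][p_2'=p_2]$,
which gives the claim.

For larger $I$, write $t_I = t_J + t_k$ and apply the case of two summands. Then
apply the inductive hypothesis to the factor that decomposes $t_J$. The extra
$\dn t_J$ is absorbed by $\dn t_I$.
\end{proof}

\section{Completeness}

Bending wires is a bijection that commutes with $F$, so we only consider
morphisms $|V| \to 0$. The interpretation of such a morphism is a function
$\{0,1\}^V \to \mathbb{Z}$.

For a variable $t$, define
\[
1^t := \top, \qquad (-1)^t := s(t), \qquad 0^t := [t=0].
\]
By Lemma \ref{lem:white} and (\ref{eq:total}), $r^t\,r'^{\,t} = (rr')^t$ for all
$r, r' \in \{1,-1,0\}$.

\begin{dfn}
A \emph{table} $A$ over $V$ is a finite family of \emph{rows} $b_i \in \{0,1\}^V$ with
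\emph{weights} $r_i \in \{1,-1,0\}$, for $i \in I$. With
$I_x := \{i \mid b_i(x) = 1\}$, its diagram is
\[
N(A) := \sum_t\, [t_I=1] \prod_{i\in I} r_i^{t_i} \prod_{x\in V} [x=t_{I_x}].
\]
\end{dfn}

This does not depend on the order of the rows. Under $F$, the factor $[t_I=1]$
selects one row, the next factor supplies its weight, and the last reads off its
entries. Hence
\begin{equation}\label{eq:sem}
F(N(A))(b) = \sum_{i\,:\,b_i=b} r_i.
\end{equation}

Call a table \emph{reduced} if no weight is $0$, and no two equal rows have opposite
weights. By (\ref{eq:sem}), each $\psi: \{0,1\}^V \to \mathbb{Z}$ is the interpretation
of exactly one reduced table, up to order: the row $b$ occurs $|\psi(b)|$ times,
weighted by the sign of $\psi(b)$. We write $N(\psi)$ for its diagram, and say that
it is in \emph{normal form}.

\begin{lem}[Expansion]\label{lem:expand}
Let $A_V$ list each element of $\{0,1\}^V$ once, with weight $1$. Then
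$N(A_V) = \top$.
\end{lem}
\begin{proof}
For $V = \emptyset$, we have $N(A_V) = \sum_t [t=1] = \dn 1 = \top$. Suppose that the
claim holds for $V$, and let $x$ be a new variable. By (\ref{eq:black}) and
(\ref{eq:total}), $\sum_d [x+d=1] = \dn\neg x = \top$. So, by refinement,
\begin{align*}
[t_I=1] &= [t_I=1] \sum_d\, [t_I=x+d]\\
&= [t_I=1] \sum_{p,q}\, [x=p_I]\,\dn q_I \prod_{i\in I}[t_i=p_i+q_i].
\end{align*}
Insert this in $N(A_V)$, eliminate each $t_i$ by substitution, and absorb $\dn q_I$.
We obtain
\[
\top = \sum_{p,q}\, [p_I+q_I=1]\,[x=p_I] \prod_{v\in V}[v=p_{I_v}+q_{I_v}].
\]
This is $N(A_{V\cup\{x\}})$, where $p_i$ and $q_i$ select the extensions of $b_i$ by
$x = 1$ and $x = 0$, respectively.
\end{proof}

An \emph{atom} over $V$ is a formula $s(x)$ or $[x_1+\ldots+x_k=1]$, with variables in
$V$, possibly repeated. We write $\alpha(b) \in \{1,-1,0\}$ for the value at $b$ of the
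interpretation of an atom $\alpha$.

\begin{lem}[Evaluation]\label{lem:eval}
If $\alpha$ is an atom, then $\alpha\,N(A) = N(A')$, where $A'$ has the rows of $A$ and
the weights $\alpha(b_i)\,r_i$.
\end{lem}
\begin{proof}
Move $\alpha$ under the sum, and replace each of its variables $x$ with $t_{I_x}$. Call
the result $\alpha'$. It suffices to show that
\[
[t_I=1]\,\alpha' = [t_I=1] \prod_{i\in I} \alpha(b_i)^{t_i}.
\]
If $\alpha = s(x)$, then $\alpha' = \dn t_{I_x} \prod_{i\in I_x} s(t_i)$ by (\ref{eq:sign})
and (\ref{eq:total}), and $[t_I=1]$ absorbs $\dn t_{I_x}$.

Otherwise, $\alpha' = [e=1]$, where $e$ is a sum in which $t_i$ occurs
$c_i := b_i(x_1)+\ldots+b_i(x_k)$ times. Let $J := \{i \mid c_i = 1\}$, so that
$\alpha(b_i)$ is $1$ for $i \in J$, and $0$ for $i \notin J$. If $c_i \geq 2$, then
(\ref{eq:double}) produces a factor $[t_i=0]$, with which all occurrences of $t_i$ are
removed from $e$. Hence
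\[
\alpha' = [t_J=1] \prod_{i\,:\,c_i\geq 2} 0^{t_i}.
\]
By (\ref{eq:compl}), in the presence of $[t_I=1]$ we may replace $[t_J=1]$ with
$[t_{I\setminus J}=0]$. By (\ref{eq:pos}) and (\ref{eq:total}), this is
$\prod_{i\notin J} 0^{t_i}$. We conclude with $0^t\,0^t = 0^t$.
\end{proof}

\begin{lem}[Reduction]\label{lem:reduce}
Let $A$ be a table over $V$.
\begin{enumerate}[label=(\alph*)]
\item For $x \in V$, $\sum_x N(A)$ is the diagram of the table obtained by erasing
column $x$.
\item $N(A)$ is unchanged by deleting a row of weight $0$, or two equal rows of
opposite weights.
\end{enumerate}
\end{lem}
\begin{proof}
Summing over $x$ turns $[x=t_{I_x}]$ into $\dn t_{I_x}$, which $[t_I=1]$ absorbs. This
proves (a).

If $r_i = 0$, the factor $[t_i=0]$ lets us substitute $0$ for $t_i$, which deletes the
row. Suppose that $b_i = b_j$, $r_i = -1$ and $r_j = 1$. Apart from the factor $s(t_i)$,
the variables $t_i$ and $t_j$ occur only in the combination $t_i+t_j$. The other
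factors thus have the form $\varphi\{t_i+t_j/y\}$, with $y$ occurring in $\varphi$. By
substitution and (\ref{eq:cancel}),
\[
\sum_{t_i,t_j} s(t_i)\,\varphi\{t_i+t_j/y\} = \sum_y\, [y=0]\,\varphi = \varphi\{0/y\},
\]
which deletes both rows.
\end{proof}

\begin{thm}\label{thm:main}
Every diagram is equal in $\C$ to one in normal form.
\end{thm}
\begin{proof}
Write the diagram over $T$, and remove its crossings with Lemma \ref{lem:cross}. By
Lemma \ref{lem:white} and (\ref{eq:black}), it is then a formula whose factors are
atoms and equalities of variables. By $2a$,
$[a=b] = \sum_c [a+c=1][c+b=1]$, so atoms suffice. Let $V$ and $Y$ be the sets of free
and bound variables. By expansion, the diagram equals
\[
\sum_Y \alpha_1\cdots\alpha_n = \sum_Y \alpha_1\cdots\alpha_n\,N(A_{V\cup Y}).
\]
Evaluate the atoms one at a time, erase the columns in $Y$, and delete rows until
the table is reduced.
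\end{proof}

\begin{remark}
For example, the trace of $\zeta$ is $\sum_x s(x)$. Expansion gives the rows $0$ and
$1$, and evaluation gives them the weights $1$ and $-1$. Once column $x$ is erased,
the rows are equal and cancel. What remains is the empty table, whose diagram is
$[0=1]$.
\end{remark}

\begin{cor}[Completeness of the ZW calculus]\label{cor:complete}
For both the expanded and the condensed calculus, $F: \C \to \Ab$ and
$N: \Ab \to \C$ are mutually inverse monoidal functors.
\end{cor}
\begin{proof}
By (\ref{eq:sem}), $FN(\psi) = \psi$. By Theorem \ref{thm:main}, each morphism
$\mathcal{G}$ equals some $N(\psi)$, and applying $F$ shows that $\psi = F(\mathcal{G})$.
So $F$ is bijective on objects and on morphisms, with inverse $N$. The inverse of a
monoidal functor is monoidal.
\end{proof}

The normal form of $\psi$ in \cite{h} collects equal rows into a loop of parallel
wires. It has interpretation $\psi$, so it is the same morphism of $\C$ as our
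$N(\psi)$. Corollary \ref{cor:complete} is therefore the completeness theorem exactly
as stated there.

\begin{cor}
In both calculi, rules $7a$ and $7b$ can be derived from the other rules.
\end{cor}
\begin{proof}
We never used them, so the calculi without them are already complete. Both rules
are sound.
\end{proof}

The extension to modular coefficients in \cite{h} follows in the same way. For
$n \geq 1$, let $m_n: n \to 1$ be the iterated product, and let $\mathbf{Ab}_{2,n}$ be
the PROP of homomorphisms between tensor powers of
$\mathbb{Z}_n\oplus\mathbb{Z}_n$.

\begin{cor}
The quotient of $\C$ by the rule $m_n m_n\tp = uu\tp$ is monoidally equivalent to
$\mathbf{Ab}_{2,n}$.
\end{cor}
\begin{proof}
The rule is sound modulo $n$. Summed over its input, it reads
$\sum_t [y=t_1+\ldots+t_n] = [y=0]$. As in Lemma \ref{lem:reduce}, we can then insert
or delete $n$ equal rows of weight $1$. Together with cancellation, this brings
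any table to one where all weights are $1$ and each row occurs fewer than $n$
times. By (\ref{eq:sem}), these tables correspond bijectively to the functions
$\{0,1\}^V \to \mathbb{Z}_n$.
\end{proof}

\section{Conclusions and outlook}

In this paper, we proved the completeness of the ZW calculus by expanding a whole
diagram over the assignments of its variables. No generator has to be normalised,
and no two normal forms have to be combined. The lemmata on trace, absorption and
plugging are not needed, and negation is reduced to the identity
(\ref{eq:compl}).

The proof also separates the roles of the rules. Rules $5a$ and $5d$ define the
crossing. Rules $5a$ and X create the table, one crossing at a time. Rules $3b$, $5b$
and $6c$ evaluate its rows, and $5d$ cancels them. We have not tried to determine
whether the rules other than Rule 7 are independent.

The normalisation is explicit, but not efficient: the table has one row for each
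assignment of all the variables, including the internal ones. It would be
interesting to see how much is saved by adding and erasing columns in a
well-chosen order. Another question is whether the argument extends to the qudit
calculi of \cite{poor,dvv}, where black vertices carry multinomial coefficients.

\end{document}
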